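# Global minima for a semilinear optimal control problem with large data

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the tracking problem for $-\Delta y+y^3=u$ with Tikhonov parameter $\alpha$ in up to three space dimensions. We prove that for every nonnegative desired state the first order conditions have exactly one solution, which is the unique global minimum. There is no restriction on the size of the desired state, on $\alpha$ or on the size of the domain. The same holds for desired states of both signs and of any size, provided that the regions where they lie above $\delta\alpha^{-1/4}$ and below $-\delta\alpha^{-1/4}$ are at least $R\alpha^{1/4}$ apart. Here $\delta$ and $R$ are absolute constants. Both powers of $\alpha$ are optimal, and without a condition on the desired state the global minimum need not be unique. We also treat pointwise state constraints and the variational discretization.

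**Mathematics Subject Classification:** 49J20, 49K20, 35J61, 35B45, 49M25, 65N30

**Keywords:** Optimal control, semilinear PDE, uniqueness of stationary points, invariant regions, universal bounds

## 1 Introduction

This paper is concerned with the optimal control problem

$$(\mathbb P)\qquad \min_{u\in L^2(\Omega)} J(u)=\frac12\|y-y_0\|_{L^2(\Omega)}^2+\frac\alpha2\|u\|_{L^2(\Omega)}^2$$

governed by

$$-\Delta y+ay+y^3=u\ \text{ in }\Omega\subset\mathbb R^d,\qquad y=0\ \text{ on }\partial\Omega, \tag{1.1}$$

where $d\le3$, $\alpha>0$ and $a\ge0$. It is a standard model of nonconvex optimization with PDE constraints, see [18]. Numerical methods produce stationary points, and one would like to know that these are global minima. Ahmad Ali, Deckelnick and Hinze [1] proved that this is so when an $L^q$–norm of the adjoint state lies below an explicit constant. For fixed $\alpha$ this condition fails when $y_0$ is multiplied by a large factor. Zuazua [20] posed it as an open problem, for (1.1) with $a=0$, whether the global minimum is unique for an arbitrary $y_0$.

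We show that the size of $y_0$ is not the obstruction. If $y_0\ge0$, then $(\mathbb P)$ has exactly one stationary point. A second stationary point can occur only if $y_0$ takes large positive and large negative values within a distance of order $\alpha^{1/4}$ (Theorem 2.1). In that situation uniqueness can indeed fail, even for global minima (Theorem 6.1). Whenever our condition holds, a second order sufficient condition holds with an absolute constant. Moreover, on fine meshes the discrete problem has a single stationary point, which converges with order $h^2$ (Theorem 5.1).

The proof uses neither smallness nor a sign of the adjoint state. Where $y_0$ is bounded from below, it can be dropped from the adjoint equation at the price of an inequality. The resulting system confines the pair of state and adjoint state to a fixed unbounded convex region of the plane, whatever happens far away. On this region the second derivative of $J$ is positive, and uniqueness follows by continuation.

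The criterion of [1] was used for error estimates in [2] and extended in [3]. The latter paper also contains a criterion based on the sign of the adjoint state, verified there for nonnegative bounded controls and desired states above all reachable states. Uniqueness for small desired states is due to Porretta and Zuazua [17]. Pighin [15] found multiple global minima for boundary control and for disjoint control and observation regions. Christof and Hafemeyer [7] proved nonuniqueness when a desired control may be chosen as well. Quantitative local optimality conditions are given in [8], and lower bounds from convex relaxations in [12].

Our argument draws on Weinberger's invariant regions [19], on the data-independent bounds of Keller [11] and Osserman [14], and on an iteration related to the doubling lemma of [16]. The dimension enters through the heat kernel, as in the work of Li and Yau [13]. Unlike [1], we treat only the cubic nonlinearity and impose no control constraints.

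## 2 The optimal control problem $(\mathbb P)$

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz domain, let $a\in L^\infty(\Omega)$ with $a\ge0$, and let $y_0\in L^2(\Omega)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, and put

$$A=-\Delta+a,\qquad Y=\{v\in H^1_0(\Omega):\Delta v\in L^2(\Omega)\},\qquad \|v\|_Y=\|Av\|.$$

The space $Y$ embeds continuously into a space of Hölder continuous functions on $\bar\Omega$ that vanish on $\partial\Omega$ [9, Theorem 8.29]. Hence it embeds compactly into $C(\bar\Omega)$.

By monotonicity and $H^1_0\subset L^6$, equation (1.1) has a unique solution $y=\mathcal G(u)\in Y$, and $\mathcal G$ maps bounded sets to bounded sets. The map $y\mapsto Ay+y^3$ has the invertible derivative $L_y=A+3y^2$, so $\mathcal G:L^2(\Omega)\to Y$ is a diffeomorphism. We may thus use $y$ as the variable:

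$$J(u)=F(y)-(y_0,y)+\tfrac12\|y_0\|^2,\qquad F(y):=\tfrac12\|y\|^2+\tfrac\alpha2\|Ay+y^3\|^2 .$$

With $p=-\alpha u$ we have

$$F'(y)v=(y,v)-(p,L_yv),\qquad F''(y)(v,v)=\|v\|^2+\alpha\|L_yv\|^2-6\int_\Omega p\,y\,v^2\,dx. \tag{2.1}$$

A global minimum exists by the direct method. A control is *stationary* if $F'(y)=y_0$, that is, if $y,p\in Y$ solve

$$Ay+y^3=-p/\alpha,\qquad Ap+3y^2p=y-y_0. \tag{2.2}$$

Testing the first equation with $\alpha y$ and the second with $p$, and adding, we obtain

$$\alpha\|\nabla y\|^2+\|\nabla p\|^2\le-(y_0,p). \tag{2.3}$$

Let $\delta=1/2000$, and let $R$ be the absolute constant fixed in (4.1) below.

**Definition.** A finite signed measure $\nu$ on $\Omega$ is *separated* if there are $\delta'\in(0,\delta)$ and closed, possibly empty, sets $S_+,S_-\subset\bar\Omega$ such that

$$\operatorname{dist}(S_+,S_-)>R\alpha^{1/4},\qquad \pm\nu\le\delta'\alpha^{-1/4}\,dx\ \text{ on }\Omega\setminus S_\pm. \tag{2.4}$$

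A function $y_0$ is called separated if $y_0\,dx$ is. The distance to the empty set is $+\infty$. Thus every $y_0\ge0$ and every $y_0\le0$ is separated, whatever the values of $\alpha$ and $R$.

**Theorem 2.1.** *Suppose that $y_0\in L^2(\Omega)$ is separated. Then (2.2) has exactly one solution $(\bar y,\bar p)$, and $\bar u=-\bar p/\alpha$ is the unique global minimum of $(\mathbb P)$. Furthermore,*

$$J''(\bar u)(w,w)\ge\tfrac1{100}\big(\|\mathcal G'(\bar u)w\|^2+\alpha\|w\|^2\big)\qquad\forall\, w\in L^2(\Omega). \tag{2.5}$$

*If $\tilde y_0\in L^2(\Omega)$ is separated with the same sets $S_\pm$, then its optimal pair $(\tilde y,\tilde u)$ satisfies*

$$\big(\|\bar y-\tilde y\|^2+\alpha\|\bar u-\tilde u\|^2\big)^{1/2}\le100\,\|y_0-\tilde y_0\|. \tag{2.6}$$

The proof is given in Section 4. For $\ell=\alpha^{1/4}$, the functions

$$\ell\,y(\ell x),\qquad \ell^{-1}p(\ell x),\qquad \ell\,y_0(\ell x),\qquad \ell^2a(\ell x) \tag{2.7}$$

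satisfy (2.2) on $\ell^{-1}\Omega$ with $\alpha=1$. This substitution preserves (2.4) and (2.5). None of the constants in Section 3 depends on $\Omega$ or $a$.

## 3 Universal bounds for stationary points

Throughout this section $\alpha=1$. We fix

$$\delta_1=\tfrac1{1200},\qquad c=\tfrac1{32},\qquad y_1=\tfrac{4\sqrt2}{3},\qquad b=\tfrac35-\tfrac29y_1,\qquad \rho^2=\tfrac9{10}\big(\tfrac35+\tfrac{\delta_1}3\big)^2,$$

so that $0.18<b<0.181$ and $0.324<\rho^2<0.3244$. We write $\xi=y+\delta_1$ and $\xi_-=\max(-\xi,0)$. Let $\Sigma$ be the closed region of the $(y,p)$–plane that contains the origin and is bounded by

- (I) the half-line $y=-\beta$, $p\le0$;
- (II) the arc $p^2+\xi^2+\xi_-^3=\rho^2$, $p\ge0$, from $(-\beta,0)$ to the point $(0.179\ldots,0.540\ldots)$ at which it is tangent to the line $p=\frac35-\frac y3$;
- (III) this line, up to $y=y_1$;
- (IV) the curve $p=b-cy^3$, $y\ge y_1$.

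Here $\beta$ is determined by (II). Since $0.47^2+0.47^3>\rho^2$, we have $\beta<0.471$. The four pieces join with matching tangents and $\Sigma$ is convex. On $\Sigma$,

$$y\ge-\beta,\qquad \beta^2<\tfrac29,\qquad p\le\tfrac35,\qquad p\le\tfrac35-\tfrac y3. \tag{3.1}$$

**Theorem 3.1.** *There is an absolute constant $R_0$ with the following property. If $(y,p)$ solves (2.2), $x_0\in\Omega$, and $y_0\ge-\delta$ a.e. in $\Omega\cap B_{R_0}(x_0)$, then $(y(x_0),p(x_0))\in\Sigma$.*

The proof uses rescalings of (2.2). These lead to pairs $z=(y,p)\in Y^2$ with

$$\Delta y=ay+y^3+\varepsilon_1p,\qquad \Delta p\ge(a+3y^2)p-\varepsilon_2(y+\delta). \tag{3.2}$$

For a vector $n=(n_1,n_2)$ with $n_2\ge0$, (3.2) gives $\Delta(n\cdot z)\ge a\,n\cdot z+E(z,n,\varepsilon)$, where

$$E(z,n,\varepsilon):=n_1(y^3+\varepsilon_1p)+n_2\big(3y^2p-\varepsilon_2(y+\delta)\big).$$

Let $\partial_0\Sigma$ be the part of $\partial\Sigma$ with $y\le9/2$. By Lemma 7.1 in the Appendix there is $\varepsilon_0\in(0,1)$ such that

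$$E(z,n,\varepsilon)>0\qquad\text{for } z\in\partial_0\Sigma,\ \ n\text{ the outer normal at }z,\ \ \varepsilon\in\mathcal E, \tag{3.3}$$

where $\mathcal E$ is the closed triangle with vertices $(1,1)$, $(\varepsilon_0,\varepsilon_0)$, $(\varepsilon_0,0)$. We denote by $\mathcal N$ the compact set of unit outer normals along $\partial_0\Sigma$. The function $\sigma(n)=\max_{z\in\Sigma}n\cdot z$ is continuous and positive on $\mathcal N$.

In the next two lemmas we assume that $0\in\Omega$. We call $z\in Y^2$ *admissible in $B_r$* if, in $\Omega\cap B_r(0)$, it takes values in $\Sigma$ and satisfies (3.2) a.e. for some $\varepsilon\in\mathcal E$.

**Lemma 3.2.** *There is an absolute constant $\eta>0$ such that every $z$ admissible in $B_1$ satisfies $n\cdot z(0)\le\sigma(n)-\eta/6$ for all $n\in\mathcal N$.*

*Proof.* We claim that for some $\eta\in(0,\min_{\mathcal N}\sigma)$,

$$E(z,n,\varepsilon)\ge\eta\qquad\text{whenever } z\in\Sigma,\ n\in\mathcal N,\ \varepsilon\in\mathcal E,\ n\cdot z\ge\sigma(n)-\eta. \tag{3.4}$$

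Otherwise there are $z^k=(y^k,p^k)$, $n^k$ and $\varepsilon^k$ with $\sigma(n^k)-n^k\cdot z^k\to0$ and $\limsup E(z^k,n^k,\varepsilon^k)\le0$. If a subsequence of $z^k$ is bounded, we obtain a point of $\partial\Sigma$ with normal in $\mathcal N$ at which $E\le0$. As (IV) is strictly curved, this point lies on $\partial_0\Sigma$, contradicting (3.3).

Hence $p^k\to-\infty$. The set $\{z\in\Sigma:n\cdot z\ge0\}$ stays bounded while $n_2$ stays away from zero, so $n^k\to(-1,0)$. Then $n^k_1y^k+n^k_2p^k\to\beta$, while $n_1^ky^k\le\beta$ and $n^k_2p^k\le0$ for large $k$. It follows that $y^k\to-\beta$ and $n^k_2p^k\to0$. This gives $\liminf E\ge\beta^3$, again a contradiction.

Now let $w=\sigma(n)-n\cdot z\ge0$ in $\Omega\cap B_1$. By (3.4), $\Delta w\le-\eta$ a.e. on $\{w<\eta\}$. On $\partial\Omega$ we have $w>\eta$. The function $\psi=\frac\eta6(1-|x|^2)$ satisfies $\Delta\psi\ge-\eta$. Thus $w-\psi$ is superharmonic on the open set $\{w<\psi\}$ and vanishes on its boundary. This set is therefore empty, and $w(0)\ge\eta/6$. ∎

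On (IV) the quantity $E$ becomes negative for large $y$, so the maximum principle is of no use there. The reason why $\Sigma$ is nevertheless invariant is that $\Delta y$ is large near this part of the boundary. In low dimensions this forces $|\nabla y|$ to be large on average, and the gradient contributes with a favorable sign.

**Lemma 3.3.** *There is an absolute constant $r\ge2$ such that every $z$ admissible in $B_r$ with $y(0)\ge4$ satisfies $p(0)\le b-c\,(1+\frac1{400})\,y(0)^3$.*

*Proof.* Put $U=(b-p)/c$. Since $z$ takes values in $\Sigma$, we have in $\Omega\cap B_r$

$$U\ge-2y_1^3,\qquad U\ge3y_1^2y-2y_1^3,\qquad U\ge y^3\ \text{ where } y\ge y_1. \tag{3.5}$$

The expression $32(y+\delta-3by^2)$ is at most $15$, and it is negative for $y\ge y_1$. Hence (3.2) implies on $\{y>0\}$

$$\Delta y\ge ay+y^3-cU_+,\qquad \Delta U\le(a+3y^2)U+15\cdot\mathbf 1_{\{y<y_1\}}. \tag{3.6}$$

For $0\le s\le\frac7{10}$ define

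$$\lambda(s)=\tfrac54s,\qquad m(s)=y(0)\exp\int_0^s(1-\lambda),\qquad t(s)=\int_0^sm^{-2}.$$

Then $\lambda\le\frac78$, the function $m\ge4$ is increasing, $t\le1$ and $m^2t\ge s$. By (3.5), $D:=2U+m^3\ge m^3/2$. Let

$$\varphi=\frac{3m\,y_+^2}{D},\qquad f=\varphi^3\qquad\text{in }\Omega\cap B_r,$$

and let $f=0$ elsewhere. In terms of $q=y/m$ and $V=U/m^3$ we have $\varphi=3q^2/(2V+1)$ on $\{y>0\}$. By (3.5), Lemma 7.2 applies with $q_1=y_1/m<\frac12$. In particular $0\le f\le1$.

Let $\Gamma(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Choose $\zeta\in C_c^\infty(B_r)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{r-1}$, with first and second derivatives bounded independently of $r$. Set

$$\omega=\zeta^2\,\Gamma(t(s),\cdot),\qquad I(s)=\int\omega f\,dx .$$

Then $I\le1$, and $I(s)\to\varphi(0,0)^3$ as $s\to0$. We write $o(1)$ for terms that tend to zero as $r\to\infty$, uniformly in $s$ and in $z$. The Gaussian decay of $\Gamma$ and the identity $\int|\nabla\Gamma|^2/\Gamma\,dx=d/(2t)$ give

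$$\int|\partial_s\omega-m^{-2}\Delta\omega|\,dx=o(1),\qquad \int\frac{|\nabla\omega|^2}{\omega}\,dx\le\frac3{2t}+o(1). \tag{3.7}$$

On $\{y>0\}$ put $P=\nabla y/y$ and $Q=\nabla\varphi/\varphi$. Since $\nabla D/D=2P-Q$, we find

$$\begin{aligned}
\partial_sf&=3f(1-\lambda)(1-\varphi/q^2),\\
\Delta f&=3f\Big(2\frac{\Delta y}y-2\frac{\Delta U}D+2|P|^2-4P\cdot Q+4|Q|^2\Big),\\
\operatorname{div}(fP)&=f\Big(\frac{\Delta y}y-|P|^2+3P\cdot Q\Big).
\end{aligned}$$

These formulas may be used when integrating by parts against $\omega$. Indeed, $\partial f/\partial y$, $\partial f/\partial U$ and $f/y$ are $C^1$ functions of $(y,U)$ that vanish for $y\le0$. Their products with $\omega$ thus belong to $H^1_0(\Omega)$.

We differentiate $I$, use (3.7), and add the vanishing term $\lambda m^{-2}\int\big(\omega\operatorname{div}(fP)+fP\cdot\nabla\omega\big)dx$. This yields

$$\tfrac13I'=\int\omega f\mathcal B\,dx+m^{-2}\int f\big(\omega\mathcal Q+\lambda P\cdot\nabla\omega\big)dx+o(1), \tag{3.8}$$

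where

$$\begin{aligned}
\mathcal B&=(1-\lambda)\Big(1-\frac\varphi{q^2}\Big)+m^{-2}\Big((2+\lambda)\frac{\Delta y}y-2\frac{\Delta U}D\Big),\\
\mathcal Q&=(2-\lambda)|P|^2-(4-3\lambda)P\cdot Q+4|Q|^2\ \ge\ \big(1+\tfrac\lambda2-\tfrac9{16}\lambda^2\big)|P|^2\ \ge\ |P|^2 .
\end{aligned}$$

By Young's inequality, $f\le1$ and (3.7), the second term in (3.8) is at least

$$-\frac{\lambda^2}{4m^2}\int\frac{|\nabla\omega|^2}\omega\,dx\ \ge\ -\frac{3\lambda^2}{8s}-o(1).$$

To estimate $\mathcal B$ we insert (3.6). Since $2U/D=1-\varphi/(3q^2)<1$, the terms containing $a$ have a nonnegative sum. Also $30/(Dm^2)\le60/m^5<\frac1{16}$. With $\gamma=(q^2-1)(1-\varphi/q^2)$ we obtain

$$\mathcal B\ge\lambda\varphi-(1-\lambda)\gamma-\tfrac1{16}\mathbf 1_{\{q<q_1\}}-(2+\lambda)\,c\,\frac{V_+}q .$$

Lemma 7.2 now shows that

$$f\mathcal B\ \ge\ \Big[\lambda-\tfrac53-\tfrac3{64}(2+\lambda)\Big]+\tfrac53f .$$

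The bracket is negative, so this also holds where $f=0$. As $\int\omega\,dx\le1$, we conclude that

$$\tfrac13I'\ \ge\ \tfrac{61}{64}\lambda-\frac{3\lambda^2}{8s}-\tfrac3{32}-\tfrac53(1-I)-o(1)\ \ge\ \tfrac35s-\tfrac3{32}-\tfrac53(1-I)-o(1).$$

We multiply by $3e^{-5s}$, integrate over $(0,\frac7{10})$ and use $I(\frac7{10})\le1$. The result is

$$1-\varphi(0,0)^3\ \ge\ 3\int_0^{7/10}e^{-5s}\big(\tfrac35s-\tfrac3{32}\big)ds-o(1)=\tfrac{63}{4000}\big(1-17e^{-7/2}\big)-o(1).$$

The constant on the right exceeds $0.007$. For $r$ large we therefore have $\varphi(0,0)^3\le1-\frac1{200}$, so that $1/\varphi(0,0)\ge1+\frac1{600}$. This means $U(0)\ge(1+\frac1{400})\,y(0)^3$. ∎

*Proof of Theorem 3.1.* We first show that there is an absolute $\theta>0$ such that every $z$ admissible in $B_r$ satisfies

$$\big(\tau_1y(0),\tau_2p(0)\big)\in\Sigma\qquad\text{for all }\tau_1,\tau_2\in[1,(1+\theta)^3]. \tag{3.9}$$

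Suppose that $\tau_1y(0)\le9/2$. Then the point lies in $\Sigma$ as soon as it satisfies the inequalities $n\cdot z\le\sigma(n)$ for $n\in\mathcal N$. These follow for small $\theta$ from Lemma 3.2, because $|y(0)|\le\frac92$, $p(0)\le\frac35$ and $n_2\ge0$. If instead $\tau_1y(0)>9/2$ and $\theta$ is small, then $y(0)\ge4$ and $p(0)<0$. In this case Lemma 3.3 gives $\tau_2p(0)\le p(0)\le b-c(\tau_1y(0))^3$. This proves (3.9).

For $j\ge0$ let

$$\Lambda_j=(1+\theta)^j,\qquad M_j=\Lambda_j\max(1,\varepsilon_0\Lambda_j^2),\qquad \Sigma_j=\{(\Lambda_jy,M_jp):(y,p)\in\Sigma\}.$$

Put $r_j=r\sum_{i=1}^j\Lambda_i^{-1}$ and $R_0=r/\theta$, so that $r_j<R_0$. We prove by downward induction that $(y,p)$ takes values in $\Sigma_j$ at all $x\in\Omega$ with $|x-x_0|\le r_j$. For large $j$ this holds because $y$ and $p$ are bounded.

Assume it for some $j\ge1$, and let $x_1\in\Omega$ with $|x_1-x_0|\le r_{j-1}$. Consider

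$$\hat y(x)=\Lambda_j^{-1}y(x_1+x/\Lambda_j),\qquad \hat p(x)=M_j^{-1}p(x_1+x/\Lambda_j)$$

on the rescaled domain. In $B_r$ this pair takes values in $\Sigma$. Since $y_0\ge-\delta$ near $x_0$, it satisfies (3.2) there, with a rescaled coefficient $a$ and with

$$\varepsilon=\big(M_j\Lambda_j^{-3},\,(\Lambda_jM_j)^{-1}\big).$$

If $\varepsilon_0\Lambda_j^2\le1$, then $\varepsilon_1=\varepsilon_2\in[\varepsilon_0,1]$. Otherwise $\varepsilon_2\le\varepsilon_1=\varepsilon_0$. In both cases $\varepsilon\in\mathcal E$. Applying (3.9) with $\tau_1=\Lambda_j/\Lambda_{j-1}$ and $\tau_2=M_j/M_{j-1}$ gives $(y,p)(x_1)\in\Sigma_{j-1}$. The case $j=0$ is the assertion. ∎

## 4 Global minima

We now fix the constant in (2.4) as

$$R:=2R_0+63. \tag{4.1}$$

**Lemma 4.1.** *If $y_0\in L^2(\Omega)$ is separated, then every solution of (2.2) satisfies*

$$F''(y)(v,v)\ge\tfrac1{100}\big(\|v\|^2+\alpha\|L_yv\|^2\big)\qquad\forall\,v\in Y.$$

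*Proof.* By (2.7) we may assume $\alpha=1$. Young's inequality gives

$$\tfrac{99}{100}\|L_yv\|^2\ge\tfrac43(L_yv,v)-\tfrac{400}{891}\|v\|^2.$$

Hence, by (2.1),

$$F''(y)(v,v)\ge\tfrac1{100}\|L_yv\|^2+\tfrac{491}{891}\|v\|^2+B(v), \tag{4.2}$$

where

$$B(v):=\int_\Omega\tfrac43|\nabla v|^2+(4y^2-6py)v^2\,dx.$$

Consider first a function $v\in H^1_0\cap L^\infty$ that vanishes wherever $(y,p)\notin\Sigma$. At points with $y\ge0$ and $v\ne0$, (3.1) gives

$$4y^2-6py\ge6y^2-\tfrac{18}5y\ge-\tfrac{27}{50}.$$

To deal with $\{y<0\}$, we test the state equation with $y^-v^2$, where $y^-=\min(y,0)$:

$$-\int_\Omega p\,y^-v^2\,dx\ \ge\int_\Omega|\nabla y^-|^2v^2+2y^-v\,\nabla y^-\cdot\nabla v\,dx\ \ge-\int_\Omega(y^-)^2|\nabla v|^2dx\ \ge-\beta^2\|\nabla v\|^2 .$$

In the last step we used that $\nabla v=0$ a.e. on $\{v=0\}$. Since $6\beta^2<\frac43$, it follows that

$$B(v)\ge-\tfrac{27}{50}\|v\|^2. \tag{4.3}$$

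The problem is invariant under $(y,p,y_0)\mapsto-(y,p,y_0)$. Thus (4.3) also holds if $v$ vanishes wherever $-(y,p)\notin\Sigma$.

For a general $v\in Y$ let

$$\vartheta(x)=\min\Big\{\frac\pi2,\ \frac1{40}\big(\operatorname{dist}(x,S_-)-R_0\big)_+\Big\}.$$

Where $\sin\vartheta\neq0$ we have $\operatorname{dist}(x,S_-)>R_0$, so $(y,p)(x)\in\Sigma$ by Theorem 3.1. Where $\cos\vartheta\ne0$ we have $\operatorname{dist}(x,S_-)<R_0+20\pi$. There $\operatorname{dist}(x,S_+)>R_0$ by (4.1), so $-(y,p)(x)\in\Sigma$. Therefore (4.3) applies to $v\sin\vartheta$ and to $v\cos\vartheta$. The usual localization formula gives

$$B(v)=B(v\sin\vartheta)+B(v\cos\vartheta)-\tfrac43\int_\Omega|\nabla\vartheta|^2v^2dx\ \ge-\big(\tfrac{27}{50}+\tfrac1{1200}\big)\|v\|^2 .$$

Since $\frac{491}{891}-\frac{27}{50}-\frac1{1200}>\frac1{100}$, the assertion follows from (4.2). ∎

*Proof of Theorem 2.1.* For $0\le t\le1$ the function $ty_0$ is separated. Consider

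$$\mathcal S=\{(t,y)\in[0,1]\times Y:\ F'(y)=ty_0\}.$$

By (2.3) the associated controls are bounded in $H^1_0(\Omega)$, hence relatively compact in $L^2(\Omega)$. So $\mathcal S$ is compact. At each of its points $F''(y):Y\to Y^*$ is an isomorphism, by Lemma 4.1 and the Lax–Milgram theorem.

Compactness and the implicit function theorem show that the number of solutions of $F'(y)=ty_0$ is finite and locally constant in $t$. For $t=0$, (2.3) leaves only $y=0$. Hence there is exactly one solution for $t=1$. Every global minimum is stationary and one exists, so $\bar u$ is the unique global minimum.

At a stationary point $J''(\bar u)(w,w)=F''(\bar y)(v,v)$ with $L_{\bar y}v=w$. This gives (2.5).

Finally, all functions on the segment from $y_0$ to $\tilde y_0$ are separated. The corresponding solutions form a $C^1$ curve with $F''(y)\dot y=\tilde y_0-y_0$ and $\dot u=L_y\dot y$. Lemma 4.1 yields

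$$\|\dot y\|^2+\alpha\|\dot u\|^2\le100\,\|\tilde y_0-y_0\|\,\|\dot y\|,$$

and (2.6) follows by integration. ∎

Next we add the state constraints considered in [1], namely $y_a\le y\le y_b$ on a compact set $K\subset\Omega$. Each bound is either continuous or identically infinite. A feasible control $\bar u$ with state $\bar y$ satisfies the first order conditions if there is a finite signed measure $\bar\mu$ on $K$ with

$$F'(\bar y)=y_0-\bar\mu\ \text{ in }Y^*,\qquad\int_K(v-\bar y)\,d\bar\mu\le0\quad\forall\,v\in C(K),\ y_a\le v\le y_b. \tag{4.4}$$

**Theorem 4.2.** *Suppose that (4.4) holds and that $\nu=y_0\,dx-\bar\mu$ is separated. Then $\bar u$ is the unique global minimum of the state constrained problem. In particular, if $y_0\ge0$ and $y_b\equiv\infty$, this is true for every solution of (4.4).*

*Proof.* Extend $\nu$ by zero and mollify it to obtain functions $\nu_k\in L^2(\Omega)$. The Hölder embedding of $Y$ gives $\nu_k\to\nu$ in $Y^*$.

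Let $y^*\in Y$ be any solution of $F'(y^*)=\nu$. The last term in (2.1) is bounded by $C\|v\|_{L^4}^2$, and $Y$ embeds compactly into $L^4$. Hence $F''(y^*)+\Lambda\,\mathrm{id}$ is coercive on $Y$ for some $\Lambda>0$. The inverse function theorem yields $y_k\to y^*$ in $Y$ with

$$F'(y_k)=g_k:=\nu_k-\Lambda(y_k-y^*).$$

The inequalities for the distance and for $\delta'$ in the definition are strict, and $y_k\to y^*$ uniformly. So for large $k$ the function $g_k$ is separated, with $S_\pm$ replaced by small closed neighborhoods. By Theorem 2.1, $y_k$ minimizes $F-(g_k,\cdot)$. Passing to the limit, we see that $y^*$ minimizes $F-\langle\nu,\cdot\rangle$.

If $\tilde y^*$ is a second solution, the same construction gives $\tilde y_k$ and $\tilde g_k$ with $\|g_k-\tilde g_k\|\to0$. Then (2.6) implies $\tilde y^*=y^*$. Thus $\bar y$ is the only minimizer of $F-\langle\nu,\cdot\rangle$.

For a feasible $u\ne\bar u$ with state $y$ we conclude that

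$$J(u)-J(\bar u)=\big[F(y)-\langle\nu,y\rangle\big]-\big[F(\bar y)-\langle\nu,\bar y\rangle\big]-\int_K(y-\bar y)\,d\bar\mu>0 .$$

If $y_b\equiv\infty$, then (4.4) forces $\bar\mu\le0$. So $\nu\ge0$ whenever $y_0\ge0$. ∎

## 5 Variational discretization and convergence analysis

In this section $\Omega$ is convex and polygonal or polyhedral, and there are no state constraints. Let $X_{h0}\subset H^1_0(\Omega)$ be the space of linear finite elements on a quasiuniform family of triangulations. Following [10], we obtain $(\mathbb P_h)$ from $(\mathbb P)$ by replacing (1.1) with its Galerkin approximation in $X_{h0}$, while keeping $u\in L^2(\Omega)$.

Let $T=A^{-1}$, and let $T_h$ be its Galerkin approximation. We use the standard estimates (see [5])

$$\|(T-T_h)g\|\le Ch^2\|g\|,\qquad\|(T-T_h)g\|_{L^\infty}\le Ch^{2-d/2}\|g\|. \tag{5.1}$$

With $N(y,p)=(-y^3-p/\alpha,\ y-y_0-3y^2p)$, system (2.2) reads $z=TN(z)$. The first order conditions of $(\mathbb P_h)$ are

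$$z_h=(y_h,p_h)=T_hN(z_h),\qquad u_h=-p_h/\alpha. \tag{5.2}$$

**Theorem 5.1.** *Suppose that $y_0\in L^2(\Omega)$ is separated. There are $h_0,C>0$, depending on the data, such that for $h\le h_0$ system (5.2) has exactly one solution. Its control $\bar u_h$ is the unique global minimum of $(\mathbb P_h)$, and*

$$\|\bar u-\bar u_h\|+\|\bar y-\bar y_h\|\le Ch^2.$$

*Proof.* Problem $(\mathbb P_h)$ has a global minimum, and every global minimum solves (5.2). Let $z_h$ be arbitrary solutions of (5.2). Inequality (2.3) holds for them with the same proof. Hence $z_h$ is bounded in $(H_0^1)^2\subset(L^6)^2$, and $N(z_h)$ is bounded in $(L^2)^2$.

It follows that $TN(z_h)$ is relatively compact in $C(\bar\Omega)^2$. By (5.1), $z_h-TN(z_h)\to0$ uniformly. Every limit point of $z_h$ therefore solves (2.2). By Theorem 2.1, $z_h\to\bar z=(\bar y,\bar p)$ uniformly.

We now argue as in [6]. The operator $\mathrm{id}-TN'(\bar z)$ is a compact perturbation of the identity on $(L^2)^2$. An element $(v,q)$ of its kernel satisfies

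$$L_{\bar y}v=-q/\alpha,\qquad L_{\bar y}q=(1-6\bar y\bar p)v.$$

Testing the second equation with $v$ gives $F''(\bar y)(v,v)=0$, so $v=q=0$. Thus the operator is invertible.

For $z$ and $z'$ uniformly close to $\bar z$ we have $N(z)-N(z')=M(z-z')$ with a matrix function $M$ uniformly close to $N'(\bar z)$. By (5.1), $\mathrm{id}-T_hM$ then has a uniformly bounded inverse for small $h$. Applied to two solutions of (5.2), this shows that they coincide. Applied to $z_h$ and $\bar z$, it gives

$$\|z_h-\bar z\|\le C\|(T_h-T)N(\bar z)\|\le Ch^2. \qquad ∎$$

## 6 Examples

**Example 1.** The following desired states are separated.

1. Every $y_0\ge0$, for every $\alpha>0$. This includes all nonnegative constants and all positive multiples of characteristic functions.
2. Every $y_0$ that is bounded on one side, once $\alpha$ is small enough.
3. Every $y_0=g_1-g_2$ with $g_1,g_2\ge0$ whose supports are more than $R\alpha^{1/4}$ apart. The threshold for $\alpha$ does not depend on the sizes of $g_1$ and $g_2$.
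4. Every $y_0$ with Lipschitz constant at most $\delta R^{-1}\alpha^{-1/2}$. Here we take $S_\pm=\{\pm y_0\ge\frac23\delta\alpha^{-1/4}\}$.

In cases 1 and 3 let $y_0=kg$ with $g\neq0$ fixed and $k\to\infty$. Then $\|\bar p\|\to\infty$, since otherwise $F'(\bar y)=kg$ would stay bounded in $Y^*$ along a subsequence. Hence for large $k$ these problems are beyond the reach of the norm conditions in [1].

**Example 2.** We now show that some condition on $y_0$ is needed, and that (2.4) has the right scaling.

**Theorem 6.1.** *Let $a=0$.*

*(i) There is an absolute constant $C_0$ with the following property. If $\Omega$ contains a ball of radius $\alpha^{1/4}$, there is $y_0\in C_c^\infty(\Omega)$ with*

$$|y_0|\le C_0\alpha^{-1/4},\qquad|\nabla y_0|\le C_0\alpha^{-1/2},$$

*for which $(\mathbb P)$ has a stationary point that is not a local minimum.*

*(ii) For every $\Omega$ and every $\alpha>0$ there is $y_0\in L^2(\Omega)$ for which $(\mathbb P)$ has at least two global minima.*

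By (i), Theorem 2.1 becomes false if $\delta$ is replaced by a large constant, or $R$ by a small one. Part (ii) shows that the uniqueness question of [20] has a negative answer for general $y_0$.

*Proof.* For $y,v\in C_c^\infty(\mathbb R^d)$ let

$$W(y,v)=\int(-\Delta v+3y^2v)^2+6(-\Delta y+y^3)\,y\,v^2\,dx .$$

Fix $0\ne\chi\in C_c^\infty(\mathbb R)$. For $d=1$ take $v=x^{3/2}\chi(k^{-1}\log x)$ on $x>0$, and let $y=1/(\sqrt2\,x)$ near the support of $v$. Then

$$W(y,v)=k\Big(\frac9{16}-\frac92\Big)\int\chi^2\,dx+O(1),$$

which is negative for large $k$. For $d\ge2$ multiply this $v(x_1)$ by $\prod_{i\ge2}\chi(x_i/k')$, and let $y=y(x_1)$ near the support of the product. The additional terms are of relative size $O(k'^{-2})$, so $W<0$ for large $k'$.

The functions $y^*=\ell^{-1}y(\cdot/\ell)$ and $v^*=v(\cdot/\ell)$, translated into $\Omega$, satisfy

$$F''(y^*)(v^*,v^*)=\ell^d\big(\|v\|_{L^2(\mathbb R^d)}^2+\alpha\ell^{-4}W(y,v)\big)<0 \tag{6.1}$$

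whenever $\ell\le\kappa\alpha^{1/4}$ with a small absolute $\kappa$ and the supports fit into $\Omega$.

For (i) take $\ell=\kappa\alpha^{1/4}$ and

$$y_0=F'(y^*)=y^*+\alpha L_{y^*}\big(-\Delta y^*+(y^*)^3\big).$$

Up to a translation this equals $\alpha^{-1/4}g(\alpha^{-1/4}x)$ with a fixed $g\in C_c^\infty(\mathbb R^d)$. The state $y^*$ is stationary, and by (6.1) it is not a local minimum.

For (ii) we use an argument from the theory of Chebyshev sets, compare [4, 7]. Fix $y^*$ and $v^*$ with (6.1). Suppose that $F-(g,\cdot)$ has a unique minimizer $y(g)$ for every $g\in L^2(\Omega)$, and let $\Phi(g)$ be the minimal value. By (2.3) and compactness, $y(g)$ depends continuously on $g$. So the concave function $\Phi$ is differentiable, with $\Phi'(g)=-y(g)$.

Since $\Phi(g)+(g,y^*)\le F(y^*)$, the function $\Phi(g)+(g,y^*)-\frac1{2k}\|g\|^2$ attains its maximum at some $g_k$. With $y_k=y(g_k)$ we have $g_k=k(y^*-y_k)$, and therefore

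$$F(y_k)+k\|y^*-y_k\|^2=\Phi(g_k)+(g_k,y^*)\le F(y^*).$$

Thus $y_k\rightharpoonup y^*$ in $Y$, and the convergence is uniform. It follows that

$$0\le F''(y_k)(v^*,v^*)\to F''(y^*)(v^*,v^*),$$

contradicting (6.1). ∎

**Remark.** We have not computed $R$, and the proof gives a very large value. It plays no role for desired states of one sign. The numerical inequalities in the Appendix are specific to the cubic term. We do not know whether Theorem 2.1 extends to other powers or to active control constraints.

## 7 Appendix

**Lemma 7.1.** *There is $\varepsilon_0\in(0,1)$ such that (3.3) holds.*

*Proof.* Let $E_0$ and $E_1$ be the values of $E$ for $\varepsilon=(0,0)$ and $\varepsilon=(1,1)$. We show that $E_1>0$ on $\partial_0\Sigma$. We also show that $E_0>0$, except at the point of (II) with $y=0$, where $E_0=0$ and $n_1p>0$.

This suffices. Since $E$ is affine in $\varepsilon$, it is then positive at $(1,1)$ and at $(\varepsilon_0,\varepsilon_0)$. At $(\varepsilon_0,0)$ it equals $E_0+\varepsilon_0n_1p$. This is positive for small $\varepsilon_0$, because $n_1p\ge0$ on (I) and the remaining arcs of $\partial_0\Sigma$ are compact. Below, $n$ is not normalized.

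(I) Here $n=(-1,0)$, $E_0=\beta^3$ and $E_1=\beta^3-p>0$.

(II) If $\xi\ge0$, then $n=(\xi,p)$, $p>\frac12$ and $y\xi\ge-\delta_1^2$. The claims follow from

$$E_0=y^2(y\xi+3p^2),\qquad E_1=E_0+(\delta_1-\delta)p .$$

If $\xi=-\kappa<0$, then $n=(-\kappa-\frac32\kappa^2,\,p)$ and $|y|>\kappa$. Hence

$$E_0\ge\kappa^2(\kappa^2+\kappa^3+3p^2)=\kappa^2(\rho^2+2p^2)>0.$$

Furthermore,

$$E_1=E_0-\tfrac32\kappa^2p+(\delta_1-\delta)p\ \ge\ \kappa^2\big(\rho^2+2p^2-\tfrac32p\big)\ \ge\ \kappa^2\big(\rho^2-\tfrac9{32}\big)>0 .$$

(III) Here $n=(\frac13,1)$ and $0<y\le y_1<\frac{19}{10}$. We have $E_0=y^2(\frac95-\frac23y)>0$ and

$$\begin{aligned}E_1&=-\tfrac23y^3+\tfrac95y^2-\tfrac{10}9y+\tfrac15-\delta\\&=\tfrac23\big(y-\tfrac25\big)^2\big(\tfrac{19}{10}-y\big)+\tfrac2{225}\big(y-\tfrac25\big)+\tfrac1{1125}-\delta .\end{aligned}$$

For $y\ge\frac25$ this is positive. For $y<\frac25$ the first two terms in the last line sum to at least

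$$\big(y-\tfrac25\big)^2+\tfrac2{225}\big(y-\tfrac25\big)\ge-225^{-2},$$

and $225^{-2}<\frac1{1125}-\delta$.

(IV) Here $n=(3cy^2,1)$, $E_0=3by^2$ and

$$E_1/y^2=3b(1+c)-\big(3c^2y^3+y^{-1}+\delta y^{-2}\big).$$

The first term exceeds $0.556$. The last bracket is convex in $y$. It is below $0.551$ at $y=y_1$ and below $0.49$ at $y=\frac92$. ∎

**Lemma 7.2.** *Let $0<q_1\le\frac12$, $q>0$ and $0\le\lambda\le1$. Suppose that $V\ge q^3$ if $q\ge q_1$, and that $V\ge3q_1^2q-2q_1^3$ if $q<q_1$. Put*

$$\varphi=\frac{3q^2}{2V+1},\qquad\gamma=(q^2-1)\Big(1-\frac\varphi{q^2}\Big).$$

*Then $0<\varphi\le1$, $\ \varphi^3V_+/q\le\frac32$, and*

$$\varphi^3\Big(\lambda\varphi-(1-\lambda)\gamma-\tfrac1{16}\mathbf 1_{\{q<q_1\}}\Big)\ge\lambda-\tfrac53(1-\varphi^3). \tag{7.1}$$

*Proof.* Suppose first that $q<q_1$. Then

$$2V+1\ge1+6q_1^2q-4q_1^3\ge\max\{\tfrac12,5q^2\},$$

where the bound by $5q^2$ only needs checking at $q=0$ and $q=q_1$. Hence $\varphi\le\frac35$ and $\varphi/q^2\le6$, so $\gamma\le5$. Also $\varphi^3V_+/q\le\frac32q\varphi^2\le\frac32$. The left-hand side of (7.1) is at least $-1.08(1-\lambda)-0.014$, and the right-hand side is at most $\lambda-1.3$. This proves (7.1) in the present case.

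Now let $q\ge q_1$. Then

$$\tau:=1/\varphi\ \ge\ \tau_0:=\frac{2q^3+1}{3q^2}\ \ge\ 1.$$

Moreover

$$\frac{\varphi^3V}q=\frac{27q^5V}{(2V+1)^3}\le\frac{27V^{8/3}}{(2V+1)^3}\le\frac{4^{8/3}}{27}<\frac32,$$

the maximum being attained at $V=4$. Since $1-\varphi^4\le\frac43(1-\varphi^3)$, inequality (7.1) follows once we show that

$$\gamma\le\tfrac53(\tau^3-1).$$

For fixed $q$ we have $\partial_\tau\gamma=(q^2-1)/(\tau q)^2\le1$, while the right-hand side has derivative at least $5$. So we may assume $\tau=\tau_0$. Then

$$\gamma=\frac{\tau-1}\tau\,\Pi(q),\qquad\Pi(q)=\frac{2(q+1)(q^2+q+1)}{2q+1}=q^2+\frac32q+\frac54+\frac3{4(2q+1)} .$$

We claim that $\Pi\le5\tau^2$. For $q\le1$ we have $\Pi\le4$ by convexity. For $q\ge1$ we use $\tau^2\ge\frac49(q^2+q^{-1})\ge\frac49(q^2-q+2)$ to obtain

$$5\tau^2-\Pi\ \ge\ \tfrac{20}9(q^2-q+2)-\big(q^2+\tfrac32q+\tfrac32\big)=\tfrac1{18}(22q^2-67q+53)>0 .$$

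Consequently $\gamma\le5\tau(\tau-1)\le\frac53(\tau^3-1)$. ∎
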